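# COUPLING ALL DISTRIBUTIONS ON A FINITE SET: THE OPTIMAL RATIO IS EXPONENTIALLY CLOSE TO TWO

Claude

*Autonomous unpublished manuscript*

All probability distributions on a set of $k$ labels can be sampled from shared randomness so that any two samples disagree with probability at most twice the total variation distance between their laws. The best constant $r_k$ that can replace the factor two has been known to lie between $2-2/k$ and $\min\{2,(k+1)/3\}$. We show that the lower bound is attained only for $k\le 3$, and that $2-r_k$ is of exponentially small order. More precisely, $5^{-k}\le 2-r_k\le 1/F_{k-1}$ for $k\ge4$, where $F_n$ is the $n$th Fibonacci number. The bound on all couplings comes from a chain of submodular functions attached to nested faces of the simplex. The construction is a nested race of unit Fréchet variables. When the marginal distributions need not be exact, the possible saving is of order $1/k$ instead. This gives a $(2-1/(k+1))$-approximation for uniform metric labeling and shows that the integrality gap of its standard relaxation is $2-\Theta(1/k)$.

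**1. Introduction.** Two distributions can always be coupled so that the probability of disagreement equals their total variation distance. For three or more distributions, this cannot in general be arranged for all pairs at once. Kleinberg and Tardos (2002) showed that a loss of a factor two suffices, even if all distributions on a finite set are coupled simultaneously. Such couplings are also known as correlated sampling strategies. They are used in similarity estimation [Broder (1997)], in parallel repetition [Holenstein (2007)] and in the rounding of linear programs [Ge, He, Ye and Zhang (2011), Buchbinder, Naor and Schwartz (2018)].

For sets of unrestricted size the factor two is optimal. Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan (2020) and Angel and Spinka (2019) give refined versions of this statement. The former authors point out that their argument does not decide optimality on a set of fixed size, the setting in which Rivest had raised the question. Li and Anantharam (2019, Theorem 3) study the optimal factor $r_k$ for a set of size $k$, and obtain

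$$
2-\frac2k\le r_k\le\min\Big\{2,\frac{k+1}{3}\Big\}. \tag{1.1}
$$

The example behind the lower bound goes back to Kleinberg and Tardos (2002). To our knowledge, (1.1) is the best available estimate. Its two sides agree only for $k=2,3$. For $k\ge5$ it allows both $r_k=2-2/k$ and $r_k=2$.

This paper shows that neither is the case, and that $2-r_k=e^{-\Theta(k)}$. Thus the number of labels needed to force a ratio of $2-\varepsilon$ has order $\log(1/\varepsilon)$, whereas the classical example uses $2/\varepsilon$ labels. That example consists of nearly uniform distributions. The stronger obstruction found here comes from distributions whose probabilities lie on widely separated scales.

As in Karger, Klein, Stein, Thorup and Young (2004), we view a rounding rule as a random partition of the simplex. We bound its surface area with vector fields, in the manner of the paired calibrations of Lawlor and Morgan (1994). The new step is to choose these fields according to the partition induced on a face, and to repeat the argument along a chain of faces.

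Section 2 defines the coupling ratio and recalls the basic coupling. Sections 3 and 4 give the lower and the upper bound. Section 5 treats metric labeling, and Section 6 lists what remains open. The proofs are collected in Section 7.

**2. The coupling ratio.** Let $k\ge2$ and $[k]=\{1,\dots,k\}$. Write $\Delta_k$ for the set of probability vectors on $[k]$, $e_i$ for the $i$th unit vector, and $|x|=\sum_i|x_i|$. The total variation distance is $\delta(p,q)=|p-q|/2$.

2.1. *The definition.* A *coupling with ratio $r$* is a family $(X_p)_{p\in\Delta_k}$ of random variables on one probability space such that

$$
\mathrm P(X_p=i)=p_i,\qquad \mathrm P(X_p\ne X_q)\le r\,\delta(p,q) \tag{2.1}
$$

for all $i,p,q$. The infimum of the possible values of $r$ is $r_k$.

A *transfer* of size $\varepsilon>0$ replaces a nonnegative vector $x$ by a nonnegative vector $x+\varepsilon(e_i-e_j)$, where $i\ne j$.

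REMARK 2.1. One can pass from $p$ to $q$ by finitely many transfers of total size $\delta(p,q)$. Disagreement probabilities obey the triangle inequality, so the inequality in (2.1) needs to be checked only for transfers. A uniform error $O(\varepsilon^2)$ may be ignored, since it disappears when a transfer is divided into many equal steps.

2.2. *The Fréchet race.* Let $Z_i$ be independent with $\mathrm P(Z_i\le t)=e^{-1/t}$, $t>0$. For a nonzero vector $z$ of nonnegative weights, let $M(z)$ be the index maximizing $z_iZ_i$. Thus $i$ wins when $\max_j z_jZ_j/(z_iZ_i)=1$, an event of probability $z_i/|z|$. This is the exponential clocks coupling, written on the Fréchet scale.

Raising $z_i$ can change the winner only to $i$. Hence

$$
\mathrm P\{M(z)\ne M(z+\varepsilon e_i)\}=\frac{\varepsilon(|z|-z_i)}{|z|(|z|+\varepsilon)}. \tag{2.2}
$$

Suppose $|z|=1$ and $z'=z+\varepsilon(e_i-e_j)$ results from a transfer. Comparing both vectors with $z+\varepsilon e_i$ gives

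$$
\mathrm P\{M(z)\ne M(z')\}\le\frac{\varepsilon(2-z_i-z_j+\varepsilon)}{1+\varepsilon}\le\varepsilon(2-z_i-z_j). \tag{2.3}
$$

The race therefore has ratio two, and its worst case is a transfer between two labels of small probability.

**3. The lower bound.**

3.1. *Chains of submodular functions.* Fix weights $w_{ij}=w_{ji}\ge0$ on the pairs of distinct labels. A *chain* for these weights consists of functions $f_d$ on the subsets of $[d]$, $1\le d\le k$, and numbers $g_2,\dots,g_k\ge0$, with the following properties.

(a) Each $f_d$ satisfies $f_d(\varnothing)=0$ and $f_d(S)=f_d([d]\setminus S)$. It is submodular, that is, $f_d(S)+f_d(T)\ge f_d(S\cup T)+f_d(S\cap T)$.

(b) $f_k(S)=\sum_{i\in S,\,j\notin S}w_{ij}$.

(c) For $2\le d\le k$ and $S\subseteq[d-1]$,

$$
\min\{f_d(S),f_d(S\cup\{d\})\}\ge f_{d-1}(S), \tag{3.1}
$$

$$
f_d(S)+f_d(S\cup\{d\})\ge f_{d-1}(S)+g_d. \tag{3.2}
$$

Property (a) implies $f_d\ge0$.

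THEOREM 3.1. *Every chain satisfies*

$$
r_k\sum_{i<j}w_{ij}\ge\sum_{d=2}^k g_d.
$$

The proof is in Section 7. Informally, a label $d$ of very small probability occupies thin layers of the partition. A layer inserted between two other labels replaces one interface by two almost parallel ones. Condition (3.2) says that these two interfaces pay for the old one, with $g_d$ left over for each unit of probability given to $d$.

EXAMPLE 3.1. Let $k=4$, with $w_{i4}=2$ and $w_{ij}=1$ for $i,j\le3$. Let $f_1=0$, and let $f_2$ and $f_3$ equal $4$ on all nonempty proper subsets. For $S\subseteq[3]$ of size $0,1,2,3$, the pair $(f_4(S),f_4(S\cup\{4\}))$ equals $(0,6)$, $(4,6)$, $(6,4)$, $(6,0)$, respectively. We get a chain with $g_4=6$ and $g_3=g_2=4$. The weights sum to $9$, so

$$
r_4\ge\frac{14}{9}>\frac32.
$$

3.2. *The Fibonacci bound.* Let $F_1=F_2=1$ and $F_{n+1}=F_n+F_{n-1}$. For general $k$, we join two labels to each of the remaining ones, with Fibonacci numbers as weights.

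THEOREM 3.2. *For every $k\ge4$,*

$$
r_k\ge 2-\frac1{F_{k-1}}.
$$

Section 7 gives the chain explicitly. For instance, $r_{10}>1.97$ and $r_{20}>1.9997$, while (1.1) gives $1.8$ and $1.9$. Since $F_{k-1}>k/2$ for $k\ge5$, Example 3.1, Theorem 3.2 and (1.1) have the following consequence.

COROLLARY 3.3. *The equality $r_k=2-2/k$ holds if and only if $k\le3$.*

**4. The nested race.** By (2.3), a transfer between two small labels costs less in a race from which the large labels have been removed. We therefore occasionally set aside a random collection of labels, favoring the large ones, and treat the rest recursively.

We define random maps $T_n$ from the nonzero vectors of $[0,\infty)^k$ to $[k]$, starting with $T_0=M$. Suppose $T_n$ is given. For $J\subseteq[k]$, let $x^J$ be $x$ with its coordinates in $J$ replaced by zero. Define $H_J(x)$ by running a race among the labels $l\in J$, with weights $x_l$, and one extra competitor $0$, with weight $|x^J|$. If a label wins, it is the output. If $0$ wins, the output is $T_n(x^J)$. The same variables $Z_0,\dots,Z_k$, independent of $T_n$, serve for all $J$ and $x$.

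Take further independent uniform variables $U_1,\dots,U_k$ on $(0,1)$, and put

$$
\theta(u)=\frac{u+u^2}{2},\qquad J(x)=\{l:U_l<\theta(x_l/|x|)\}.
$$

Using one independent coin, common to all $x$, set

$$
T_{n+1}(x)=\begin{cases}M(x)&\text{with probability }4/5,\\ H_{J(x)}(x)&\text{with probability }1/5.\end{cases} \tag{4.1}
$$

THEOREM 4.1. *The family $(T_n(p))_{p\in\Delta_k}$ is a coupling with ratio $2-5^{-k}+5^{-n}$. In particular, $r_k\le2-5^{-k}$.*

This is proved in Section 7. Evaluating $T_n(p)$ takes at most $5/4$ races on average, whatever the depth $n$. Theorems 3.2 and 4.1 together give our main result.

COROLLARY 4.2. *For every $k\ge4$,*

$$
5^{-k}\le 2-r_k\le\frac1{F_{k-1}}.
$$

*Consequently, $2-r_k=e^{-\Theta(k)}$.*

**5. Application to uniform metric labeling.** An instance of this problem has a finite set of vertices, costs $c_{vi}\ge0$ for giving label $i\in[k]$ to vertex $v$, and penalties $b_{uv}\ge0$ for labeling $u$ and $v$ differently. Let OPT be the least total cost. Computing it is the problem of finding a most probable configuration in a ferromagnetic Potts model with external fields.

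The relaxation of Kleinberg and Tardos (2002) assigns a vector $p^v\in\Delta_k$ to each vertex and minimizes $C(p)+D(p)$, where

$$
C(p)=\sum_{v,i}c_{vi}p^v_i,\qquad D(p)=\sum_{\{u,v\}}b_{uv}\,\delta(p^u,p^v).
$$

Its integrality gap $G_k$ is the least constant for which $\mathrm{OPT}\le G_k\{C(p)+D(p)\}$ always holds. They proved $2-2/k\le G_k\le2$. Better upper bounds are known for three and four labels, for example from (1.1). We know of none for larger $k$.

Their rounding in fact gives $\mathrm{OPT}\le C(p)+2D(p)$. A guarantee of this form, with no loss on the assignment costs, is governed by $r_k$.

THEOREM 5.1. *The number $r_k$ is the least $r$ such that $\mathrm{OPT}\le C(p)+rD(p)$ for all instances with $k$ labels and all $p$.*

By Corollary 4.2, this guarantee can be improved, but only by an exponentially small amount. A much larger saving is possible if the marginal distributions may be altered. Define

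$$
L(p)=M(e^{p_1}-1,\dots,e^{p_k}-1).
$$

A related device, Kleinberg–Tardos rounding with nonuniform thresholds, is used for multiway cut by Brakensiek, Huang, Potechin and Zwick (2026).

THEOREM 5.2. *Giving label $L(p^v)$ to each vertex $v$ has expected cost at most $(2-1/(k+1))\{C(p)+D(p)\}$. Hence*

$$
\frac1{k+1}\le 2-G_k\le\frac2k.
$$

Both theorems are proved in Section 7.

REMARK 5.1. Manokaran, Naor, Raghavendra and Schwartz (2008) show that, under the Unique Games Conjecture, it is NP-hard to approximate metric labeling within any factor below the integrality gap of this relaxation. Under that hypothesis, Theorem 5.2 determines the approximation threshold for $k$ labels as $2-\Theta(1/k)$.

**6. Concluding remarks.** The factor two can be improved on every finite set. The improvement is exponentially small when marginal distributions must be exact, and it has order $1/k$ in the labeling problem, where they need not be.

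Our results identify these orders, but not the constants in them. The limit points of $(2-r_k)^{1/k}$ lie in $[1/5,(\sqrt5-1)/2]$, and we have not shown that the sequence converges. The limit points of $k(2-G_k)$ lie in $[1,2]$. The exact value of $r_k$ is still unknown for $k\ge4$, the first case being $14/9\le r_4\le5/3$.

**7. Technical arguments.** Fix a chain. For $n=(n_2,\dots,n_d)\in\mathbb R^{d-1}$, put $n_1=0$ and define

$$
\psi_d(n)=\int_{-\infty}^{\infty}f_d(\{i\in[d]:n_i>\tau\})\,d\tau .
$$

This is the Lovász extension of $f_d$, which is convex because $f_d$ is submodular [Lovász (1983)]. It is also positively homogeneous and even. Therefore it is the support function of the compact, convex, symmetric set

$$
K_d=\{\xi\in\mathbb R^{d-1}:\xi\cdot n\le\psi_d(n)\text{ for all }n\}.
$$

Property (b) gives $\psi_k(n)=\sum_{i<j}w_{ij}|n_i-n_j|$. We write $\mathbb R^{d-1}=\mathbb R^{d-2}\times\mathbb R$, with $\mathbb R^0=\{0\}$.

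LEMMA 7.1. *Let $2\le d\le k$ and $\xi\in K_{d-1}$. Then $(\xi,0)\in K_d$. Moreover, there is $\eta\in\mathbb R^{d-2}$ such that both $(\eta,g_d)$ and $(\eta-\xi,g_d)$ belong to $K_d$.*

PROOF. Integrating (3.1) over the level sets gives $\psi_d(n,\alpha)\ge\psi_{d-1}(n)$, and the first assertion follows.

Next compare the level sets of $(n,\alpha)$ and $(n,\beta)$. When $\tau$ lies strictly between $\alpha$ and $\beta$, exactly one of them contains $d$. Use (3.2) at these levels and (3.1) at the others. This gives

$$
\psi_d(n,\alpha)+\psi_d(n,\beta)\ge\psi_{d-1}(n)+g_d|\alpha-\beta|\ge\xi\cdot n+g_d(\alpha-\beta).
$$

By the Hahn–Banach theorem, the last expression extends from the subspace $n=n'$ to a linear function of $(n,\alpha,n',\beta)$ dominated by $\psi_d(n,\alpha)+\psi_d(n',\beta)$. The extension has the form

$$
\eta\cdot n+g_d\alpha+(\xi-\eta)\cdot n'-g_d\beta .
$$

Thus $(\eta,g_d)$ and $(\xi-\eta,-g_d)$ lie in $K_d$. Finally, $K_d=-K_d$. $\square$

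LEMMA 7.2. *Let $R$ be a bounded open box, and let $\mathcal V\subset\mathbb R^N$ be compact and convex with $0\in\mathcal V$. There is a sequence $V^1=0,V^2,\dots$ in $C_c^\infty(R;\mathcal V)$ such that, for every finite Borel measure $\sigma$ on $R$ and every $\sigma$-integrable $\zeta:R\to\mathbb R^N$,*

$$
\sup_j\int V^j\cdot\zeta\,d\sigma=\int\max_{v\in\mathcal V}v\cdot\zeta\,d\sigma .
$$

PROOF. Choose the sequence dense in $C_c^\infty(R;\mathcal V)$ for the uniform norm. The inequality $\le$ is clear. The right side can be approached by $\int V\cdot\zeta\,d\sigma$ with Borel functions $V$ taking finitely many values in $\mathcal V$. By inner regularity, we may take $V=\sum_i v_i1_{E_i}$ with disjoint compact sets $E_i$. Such a function is a bounded pointwise limit of functions $\sum_i v_i\chi_i$, where the $\chi_i\in C_c^\infty(R;[0,1])$ have disjoint supports. These functions take values in $\mathcal V$. $\square$

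We use one standard fact about functions of bounded variation [Ambrosio, Fusco and Pallara (2000), Theorems 3.59 and 4.17]. Suppose $u=(u_1,\dots,u_d)$ has bounded variation on an open box and takes values in $\{e_1,\dots,e_d\}$. Then there are a finite measure $\sigma$, Borel labels $a(x)\ne b(x)$ in $[d]$ and a Borel unit vector $n(x)$ such that the distributional gradients are

$$
Du_c=(1_{\{a=c\}}-1_{\{b=c\}})\,n\,\sigma,\qquad c\in[d]. \tag{7.1}
$$

Here $\sigma$ is surface measure on the interfaces. In words, exactly two labels meet at almost every interface point.

PROOF OF THEOREM 3.1. Let $(X_p)$ be a coupling with ratio $r$. It is continuous in probability, so we may take a jointly measurable version. For $2\le d\le k$ and $x=(x_2,\dots,x_d)$ in $Q_d=(0,1/k)^{d-1}$, set

$$
p(x)=(1-x_2-\dots-x_d,\,x_2,\dots,x_d,\,0,\dots,0),\qquad u^d_c(x)=1_{\{X_{p(x)}=c\}}.
$$

Almost surely, $u^d=(u^d_1,\dots,u^d_d)$ takes values in $\{e_1,\dots,e_d\}$ almost everywhere. Below, $|R|$ denotes the volume of an open box $R$.

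*Step 1: expected surface area.* Let $v$ be the direction in $Q_d$ that corresponds to a unit transfer between two labels of $[d]$. For an open box $R\subseteq Q_d$, testing against smooth functions gives

$$
|D_vu^d_c|(R)\le\liminf_{\varepsilon\to0}\frac1\varepsilon\int_{R\cap(R-\varepsilon v)}|u^d_c(x+\varepsilon v)-u^d_c(x)|\,dx,
$$

where $\varepsilon$ runs through a fixed positive sequence. By Fatou's lemma and (2.1),

$$
\mathrm E\sum_c|D_vu^d_c|(R)\le2r|R|. \tag{7.2}
$$

The coordinate directions are among these $v$. So $u^d$ has bounded variation almost surely, and its expected total variation is finite. Since $\mathrm Eu^d_d(x)=x_d$, integration against test functions increasing to $1_R$ yields

$$
\mathrm E\,Du^d_d(R)=|R|\,(0,\dots,0,1). \tag{7.3}
$$

Apply (7.1) to $u^d$ and define

$$
\Pi_d(R)=\int_R\psi_d(n)\,d\sigma .
$$

This is a random variable. Indeed, Lemma 7.2 with $\mathcal V=K_d$ expresses it as $\frac12\sum_c\sup_j\{-\int_R u^d_c\operatorname{div}V^j\}$. By (7.1), $\sum_c|D_vu^d_c|=2|n\cdot v|\sigma$. Hence (7.2) gives

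$$
\mathrm E\,\Pi_k(R)\le r|R|\sum_{i<j}w_{ij}. \tag{7.4}
$$

Also, if bounded Borel vector fields $W_1,\dots,W_d$ satisfy $W_c-W_{c'}\in K_d$ everywhere for all $c,c'$, then (7.1) shows that

$$
\Pi_d(R)\ge\sum_c\int_RW_c\cdot dDu^d_c. \tag{7.5}
$$

*Step 2: passing to a face.* Let $d\ge3$, and assume $\mathrm E\,\Pi_d(R')\le\Gamma|R'|$ for all open boxes $R'\subseteq Q_d$. We claim that

$$
\mathrm E\,\Pi_{d-1}(R)\le(\Gamma-g_d)|R|\qquad\text{for all open boxes }R\subseteq Q_{d-1}. \tag{7.6}
$$

By Lemma 7.1 with $\xi=0$, there is $\eta_0$ with $(\eta_0,g_d)\in K_d$. Let $\mathcal V$ be the set of tuples $V=(V_1,\dots,V_d)\in(\mathbb R^{d-2})^d$ with $V_1=0$ for which the vectors

$$
W_c=(V_c,0)\quad(c<d),\qquad W_d=(\eta_0+V_d,\,g_d) \tag{7.7}
$$

have all their differences in $K_d$. This set is compact and convex, and it contains $0$.

For distinct $a,b<d$ and every $n\in\mathbb R^{d-2}$,

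$$
\max_{V\in\mathcal V}(V_a-V_b)\cdot n\ge\psi_{d-1}(n). \tag{7.8}
$$

To see this, choose $\xi\in K_{d-1}$ with $\xi\cdot n=\psi_{d-1}(n)$, and take $\eta$ from Lemma 7.1. Put $V_a=\xi$, $V_d=\eta-\eta_0$ and $V_c=0$ for the other labels. Up to sign, the differences in (7.7) are $0$, $(\xi,0)$, $(\eta,g_d)$ and $(\eta-\xi,g_d)$, all of which lie in $K_d$. Subtracting $V_1$ from every entry gives the required element of $\mathcal V$.

Now fix $R$ and let $R_h=R\times(0,h)$, where $0<h<1/k$. Write its points as $(y,t)$. For $V\in C_c^\infty(R;\mathcal V)$, use the fields (7.7) in (7.5) and integrate by parts in $y$:

$$
\Pi_d(R_h)\ge(\eta_0,g_d)\cdot Du^d_d(R_h)-\sum_{c\le d}\int_{R_h}u^d_c(y,t)\operatorname{div}V_c(y)\,dy\,dt. \tag{7.9}
$$

Almost surely, this holds for all such $V$ simultaneously. Put

$$
\Lambda(V)=-\sum_{c<d}\int_Ru^{d-1}_c\operatorname{div}V_c\,dy,\qquad
\mathcal E_h=\sum_{c\le d}\int_{R_h}|u^d_c(y,t)-u^{d-1}_c(y)|\,dy\,dt,
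$$

where $u^{d-1}_d=0$ almost everywhere. By (2.1), $\mathrm E\,\mathcal E_h\le rh^2|R|$.

Let $(V^j)$ be the sequence from Lemma 7.2. Maximizing (7.9) over its first $N$ members gives

$$
\Pi_d(R_h)\ge(\eta_0,g_d)\cdot Du^d_d(R_h)+h\max_{j\le N}\Lambda(V^j)-c_N\mathcal E_h,
$$

where $c_N$ is nonrandom and independent of $h$. Take expectations, use (7.3), divide by $h$ and let $h\to0$. We obtain

$$
\mathrm E\max_{j\le N}\Lambda(V^j)\le(\Gamma-g_d)|R|.
$$

Lemma 7.2, the representation (7.1) of $u^{d-1}$ and (7.8) show that $\sup_j\Lambda(V^j)\ge\Pi_{d-1}(R)$. Monotone convergence now proves (7.6).

*Step 3: conclusion.* Start from (7.4) and apply (7.6) for $d=k,\dots,3$. This gives

$$
\mathrm E\,\Pi_2(Q_2)\le\Big(r\sum_{i<j}w_{ij}-\sum_{d=3}^kg_d\Big)|Q_2|.
$$

Lemma 7.1 gives $g_2\in K_2$. Taking $W_1=0$ and $W_2=g_2$ in (7.5), and using (7.3), we get $\mathrm E\,\Pi_2(Q_2)\ge g_2|Q_2|$. Compare the two bounds and let $r$ decrease to $r_k$. $\square$

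PROOF OF THEOREM 3.2. Put $m=k-2$, $\omega_1=1$ and $\omega_s=F_{s-1}$ for $2\le s\le m$. Write $\omega(S)=\sum_{s\in S}\omega_s$. The sequence $\omega_s$ is nondecreasing, and $\omega([d])=F_{d+1}$. In particular,

$$
\omega([d-1])=\omega_d+\omega_{d-1}\quad(3\le d\le m),\qquad \Omega:=\omega([m])=F_{k-1}. \tag{7.10}
$$

Set $w_{s,k-1}=w_{s,k}=\omega_s$ for $s\le m$, and give all other pairs weight zero. The total weight is $2\Omega$.

For $S\subseteq[k-1]$, write $A=\omega(S\cap[m])$ and $B=\Omega-A$, and define

$$
f_{k-1}(S)=\begin{cases}\min\{2A,\Omega\},&k-1\notin S,\\ \min\{2B,\Omega\},&k-1\in S.\end{cases}
$$

For $d\le m$ and $S\subseteq[d]$, define

$$
f_d(S)=2\min\{\omega(S),\ \omega([d]\setminus S),\ \omega_d\}.
$$

Finally, take $g_k=g_{k-1}=\Omega$ and $g_d=2\omega_d$ for $2\le d\le m$.

All these functions vanish at $\varnothing$ and are invariant under complementation. A concave function of $\omega(S)$ is submodular. This covers $f_d$ for $d\le m$, and it covers $f_{k-1}$ for two sets that both contain or both omit $k-1$. If $k-1\in S$ and $k-1\notin T$, then $f_{k-1}(S\cup T)\le f_{k-1}(S)$ and $f_{k-1}(S\cap T)\le f_{k-1}(T)$. So $f_{k-1}$ is submodular, as is the cut function $f_k$. It remains to check (c).

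For $d=k$, the two values $f_k(S)$ and $f_k(S\cup\{k\})$ are $2A$ and $\Omega$ if $k-1\notin S$. Otherwise they are $\Omega$ and $2B$. In both cases their minimum is $f_{k-1}(S)$ and their maximum is at least $\Omega$.

For $d=k-1$, the two values are $\min\{2A,\Omega\}$ and $\min\{2B,\Omega\}$. The larger is $\Omega$, and the smaller is $2\min\{A,B\}\ge f_m(S)$.

For $2\le d\le m$ and $S\subseteq[d-1]$, put $A'=\omega(S)$ and $B'=\omega([d-1]\setminus S)$. The two values are $2\min\{A',\omega_d\}$ and $2\min\{B',\omega_d\}$. Each is at least

$$
f_{d-1}(S)=2\min\{A',B',\omega_{d-1}\}.
$$

If $\max\{A',B'\}\ge\omega_d$, which always holds for $d=2$, one of the values equals $g_d$, and (3.2) follows. Otherwise, by (7.10), their sum is

$$
2(A'+B')=2\omega_d+2\omega_{d-1}\ge g_d+f_{d-1}(S).
$$

We have a chain with $\sum_dg_d=2\Omega+2(\Omega-1)$. Theorem 3.1 gives $r_k\ge2-1/\Omega$. $\square$

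PROOF OF THEOREM 4.1. By induction, $T_n(cx)=T_n(x)$ for $c>0$, and both $T_n(x)$ and $H_J(x)$ have law $x/|x|$.

Put $\lambda=13/8$. We prove two estimates together by induction on $n$. The first is

$$
\mathrm P\{T_n(x)\ne T_n(x+\varepsilon e_i)\}\le\lambda\varepsilon/|x|. \tag{7.11}
$$

The second concerns a transfer $x'=x+\varepsilon(e_i-e_j)$ for which $x$ and $x'$ are supported in a common set of $m\ge2$ labels:

$$
\mathrm P\{T_n(x)\ne T_n(x')\}\le(2-5^{-m}+5^{-n})\,\varepsilon/|x|. \tag{7.12}
$$

The theorem follows from (7.12) with $m=k$ and Remark 2.1.

For $n=0$, both estimates follow from (2.2) and (2.3). Assume them for $n$. By scaling and subdivision, it suffices to prove them for $n+1$ when $|x|=1$, with errors $O(\varepsilon^2)$ whose constants depend only on $k$.

*Step 1: changing the set $J$.* Let $|x|=1$ and $l\notin J$. Adding $l$ to $J$ moves weight $x_l$ from competitor $0$ to label $l$. By (2.3), the winner changes with probability at most $2x_l$. Competitor $0$ wins both races with probability at most $|x^{J\cup\{l\}}|$. If this is positive, (7.11) shows that the two recursive outputs differ with probability at most $\lambda x_l/|x^{J\cup\{l\}}|$. By independence,

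$$
\mathrm P\{H_J(x)\ne H_{J\cup\{l\}}(x)\}\le\kappa(x_l),\qquad\kappa(u):=\min\{1,(2+\lambda)u\}.
$$

Now let $p'=x'/|x'|$ for a nonzero vector $x'\ge0$. Condition on the $U_l$, and change $J(x)$ into $J(x')$ one label at a time. This gives

$$
\mathrm P\{H_{J(x)}(x')\ne H_{J(x')}(x')\}\le\sum_l|\theta(p'_l)-\theta(x_l)|\,\kappa(p'_l). \tag{7.13}
$$

*Step 2: proof of (7.11).* Let $x'=x+\varepsilon e_i$ and $u=x_i$. For fixed $J$, the winner of the race defining $H_J$ changes with probability at most $\varepsilon$. The recursive call contributes at most $\lambda\varepsilon$, as in Step 1. Thus $\mathrm P\{H_J(x)\ne H_J(x')\}\le(1+\lambda)\varepsilon$.

We have $|p'_i-x_i|\le\varepsilon(1-u)$, and $|p'_l-x_l|\le\varepsilon x_l$ for $l\ne i$. Since $\theta'\le3/2$, the sum in (7.13) is at most

$$
\varepsilon\big\{\tfrac32(1-u)+(\tfrac12+u)(1-u)(2+\lambda)u\big\}+O(\varepsilon^2)\le\varepsilon(\tfrac32+4u)+O(\varepsilon^2).
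$$

By (2.2) and (4.1), the coefficient of $\varepsilon$ in the disagreement probability of $T_{n+1}$ is at most

$$
\tfrac45(1-u)+\tfrac15\big(1+\lambda+\tfrac32+4u\big)=\lambda .
$$

*Step 3: proof of (7.12).* Let $x'=x+\varepsilon(e_i-e_j)$, and put $u=x_i$, $v=x_j$ and $s=u+v$. Fix $J$ contained in the support of $x$, as $J(x)$ always is.

If $J$ contains $i$ or $j$, the outer race contributes at most $2\varepsilon$ to $\mathrm P\{H_J(x)\ne H_J(x')\}$. The vectors $x^J$ and $(x')^J$ differ in at most one coordinate, so the recursive call contributes at most $\lambda\varepsilon$.

If $J$ contains neither label, the outer race is unchanged. The recursive call then involves $m-\#J$ labels, and (7.12) bounds the disagreement probability by $(2-5^{\#J-m}+5^{-n})\varepsilon$.

The function $\log(1+2t+2t^2)$ is concave on $[0,1]$, since its second derivative is $-8t(1+t)/(1+2t+2t^2)^2$. Comparing it with its chord gives $1+4\theta(t)\ge5^t$. Also $\theta(t)\le t$. Therefore

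$$
\mathrm E\big[5^{\#J(x)}1_{\{i,j\notin J(x)\}}\big]=(1-\theta(u))(1-\theta(v))\prod_{l\ne i,j}(1+4\theta(x_l))\ge(1-s)5^{1-s}.
$$

The set $J(x)$ meets $\{i,j\}$ with probability at most $\theta(u)+\theta(v)$. The sum in (7.13) is $\varepsilon\{\theta'(u)\kappa(u)+\theta'(v)\kappa(v)\}+O(\varepsilon^2)$.

Write $\lambda\theta(t)+\theta'(t)\kappa(t)=t\,h(t)$, where

$$
h(t)=\tfrac{13}{16}(1+t)+(\tfrac12+t)\min\{1/t,\ 29/8\}.
$$

Combine these estimates with (2.3) and (4.1). The coefficient of $\varepsilon$ in the disagreement probability of $T_{n+1}$ is at most $2+5^{-n-1}-\gamma$, where

$$
\gamma=5^{-m}(1-s)5^{-s}+\tfrac15\{u(4-h(u))+v(4-h(v))\}.
$$

It remains to show that $\gamma\ge5^{-m}$. The function $h$ is increasing on $[0,8/29]$ and convex on $[8/29,1]$, with

$$
h(8/29)=\tfrac{893}{232}<3.85,\qquad h(1/2)=\tfrac{103}{32}<3.25,\qquad h(1)=\tfrac{25}{8}<3.25.
$$

So $h<3.85$ on $[0,1]$, and $h<3.25$ on $[1/2,1]$.

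If $m\ge3$, the inequality $(1-s)5^{-s}\ge1-3s$ gives

$$
\gamma\ge5^{-m}+s(0.03-3\cdot5^{-m})\ge5^{-m}.
$$

If $m=2$, then $s=1$, so one of $u,v$ is at least $1/2$. Hence $\gamma\ge\frac15\cdot\frac12\cdot\frac34>5^{-2}$. This completes the induction. $\square$

PROOF OF THEOREM 5.1. A coupling with ratio $r$ gives the random labeling $v\mapsto X_{p^v}$, whose expected cost is at most $C(p)+rD(p)$. Letting $r$ decrease to $r_k$ shows that $r_k$ has the stated property.

Conversely, suppose $r$ has that property, and let $\mathcal P\subset\Delta_k$ be finite. We claim that (2.1) can be satisfied on $\mathcal P$. Associate with each labeling $\ell:\mathcal P\to[k]$ the vector of indicators $1_{\{\ell(p)=i\}}$ and $1_{\{\ell(p)\ne\ell(q)\}}$. If the claim fails, the convex hull of these vectors misses the closed convex set on which the first coordinates equal $p_i$ and the others are at most $r\delta(p,q)$. Strict separation gives real numbers $c_{pi}$ and $b_{pq}\ge0$ such that, for every $\ell$,

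$$
\sum_pc_{p,\ell(p)}+\sum_{\{p,q\}}b_{pq}1_{\{\ell(p)\ne\ell(q)\}}>\sum_{p,i}c_{pi}p_i+r\sum_{\{p,q\}}b_{pq}\delta(p,q).
$$

Adding a common constant makes all $c_{pi}$ nonnegative and preserves this inequality. The resulting instance, with vertex set $\mathcal P$, contradicts the assumption on $r$.

A diagonal argument and Kolmogorov's extension theorem now give (2.1) on a countable dense subset of $\Delta_k$. Limits in probability extend the family to all of $\Delta_k$. Thus $r\ge r_k$. $\square$

PROOF OF THEOREM 5.2. Put $z_l=e^{p_l}-1$. Then

$$
|z|\ge\sum_l(p_l+p_l^2/2)\ge1+\frac1{2k}.
$$

A transfer of size $\varepsilon$ between $i$ and $j$ changes only $z_i$ and $z_j$, by amounts of absolute value $\varepsilon(1+z_l)+O(\varepsilon^2)$, $l=i,j$. Apply (2.2) twice. The coefficient of $\varepsilon$ in the disagreement probability is at most

$$
\sum_{l\in\{i,j\}}\frac{(1+z_l)(|z|-z_l)}{|z|^2}\le\frac{(1+|z|)^2}{2|z|^2}\le\frac{(4k+1)^2}{2(2k+1)^2}\le\frac{2k+1}{k+1}=:\rho .
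$$

The last inequality holds because $2(2k+1)^3-(4k+1)^2(k+1)=3k+1$. By Remark 2.1, $\mathrm P\{L(p)\ne L(q)\}\le\rho\,\delta(p,q)$ for all $p,q$.

Given $p$ and $i$, obtain $q$ by moving all the probability of $i$ to another label. Then $L(q)\ne i$, so

$$
\mathrm P\{L(p)=i\}\le\mathrm P\{L(p)\ne L(q)\}\le\rho\,p_i .
$$

The expected cost is therefore at most $\rho\{C(p)+D(p)\}$, where $\rho=2-1/(k+1)$. The bound $G_k\ge2-2/k$ is that of Kleinberg and Tardos (2002). $\square$
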